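\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of concentration on spheres]{A short proof of concentration on spheres for Hamiltonian elliptic systems with supercritical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J50; 35B25; 35B06.}
\keywords{Hamiltonian elliptic system; Concentration on spheres; Green operator; Riesz rearrangement inequality.}

\begin{document}

\begin{abstract}
Let $A$ be an annulus in $\R^{2m}$, $m\geq2$. Zhang, Zhang and Zhong recently showed that, for $2<p,q<2(m+1)/(m-1)$, the Dirichlet problem for
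$$
-\eps^2\Delta u+u=v^{q-1},\qquad -\eps^2\Delta v+v=u^{p-1}\qquad\text{in }A
$$
has positive solutions which concentrate on an $(m-1)$-dimensional sphere of the inner boundary as $\eps\to0$. We give a short proof of their theorem, valid in the larger range $p,q>2$, $1/p+1/q>(m-1)/(m+1)$. The solutions are extremals for the norm of a Green operator on axially symmetric functions in dimension $m+1$. A single comparison with the norm of $(1-\Delta)^{-1}$ in the whole space locates the peak, keeps it off the boundary layer and gives compactness. No polarization, Nehari manifold, half-space Liouville theorem or moving plane argument is needed.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is concerned with the Hamiltonian system
\begin{equation}\label{system}
\begin{cases}
-\eps^2\Delta u+u=v^{q-1}&\text{in }A,\\
-\eps^2\Delta v+v=u^{p-1}&\text{in }A,\\
u,v>0\text{ in }A,\qquad u=v=0&\text{on }\partial A
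\end{cases}
\end{equation}
in the annulus $A=\{x\in\R^{2m}:a<|x|<b\}$, in the limit $\eps\to0$. Here $0<a<b$, $m\geq2$ and
\begin{equation}\label{exponents}
p,q>2,\qquad \frac1p+\frac1q>\frac{m-1}{m+1}.
\end{equation}
Thus $(p,q)$ lies below the critical hyperbola of dimension $m+1$, but it may lie on or above that of dimension $2m$.

For a single subcritical equation, least energy solutions develop one spike. This was shown by Ni and Takagi \cite{NT} for the Neumann problem and by Ni and Wei \cite{NW} for the Dirichlet problem; see also del Pino and Felmer \cite{DF}. Radial solutions concentrating on hyperspheres were found by Ambrosetti, Malchiodi and Ni \cite{AMN}. Ruf and Srikanth \cite{RS} obtained concentration on a circle in an annulus of $\R^4$ by lifting a spike from $\R^3$. Pacella and Srikanth \cite{PS} then found a change of variables which lifts axially symmetric spikes in $\R^{m+1}$ to solutions concentrating on $(m-1)$-spheres in $\R^{2m}$.

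The usual energy of a Hamiltonian system is strongly indefinite. Pistoia and Ramos \cite{PR} nevertheless located the spikes of least energy solutions of the Dirichlet problem. The indefiniteness can be removed by the dual method of Cl\'ement and van der Vorst \cite{CV}, or by the closely related reduction by inversion; see \cite{BSR} and the survey \cite{BST}. The dual method was applied to point concentration by \'Avila and Yang \cite{AY} under Neumann conditions, and by Kannoth and Manna \cite{KM} on closed manifolds.

Two recent works treat \eqref{system} itself. As reported in \cite{ZZZ}, Manna, Kannoth and Ruf \cite{MKR} obtain concentration on spheres under \eqref{exponents} for $m=2,4,8$, by means of the Hopf fibrations. Zhang, Zhang and Zhong \cite[Theorem 1.1]{ZZZ} cover every $m\geq2$, assuming that $2<p,q<2(m+1)/(m-1)$. Our purpose is to give a simpler proof of their theorem, which we obtain in the following form. For $r>0$ let
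$$
\Gamma(r)=\{(y_1,0)\in\R^m\times\R^m:|y_1|=r\}.
$$

\begin{theo}\label{main}
Assume \eqref{exponents}. For every small $\eps>0$ there are a classical $O(m)\times O(m)$-invariant solution $(u_\eps,v_\eps)$ of \eqref{system} and radii $r^u_\eps,r^v_\eps\in(a,b)$ with the following properties. As $\eps\to0$,
\begin{equation}\label{radii}
r^u_\eps,r^v_\eps\to a,\qquad
\frac{r^u_\eps-a}{\eps},\ \frac{r^v_\eps-a}{\eps}\to\infty,\qquad
\frac{|r^u_\eps-r^v_\eps|}{\eps}\to0.
\end{equation}
The sets of maximum points of $u_\eps$ and $v_\eps$ are exactly $\Gamma(r^u_\eps)$ and $\Gamma(r^v_\eps)$, and both maxima are at least $1$. Finally, with $C,c>0$ independent of $\eps$,
\begin{equation}\label{liftdecay}
u_\eps(x)\leq Ce^{-c\dist(x,\Gamma(r^u_\eps))/\eps},\qquad
v_\eps(x)\leq Ce^{-c\dist(x,\Gamma(r^v_\eps))/\eps}\qquad(x\in A).
\end{equation}
In particular, both components concentrate on the sphere $\Gamma(a)$ of the inner boundary.
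\end{theo}

\begin{Remark}
The hypothesis of \cite{ZZZ} implies \eqref{exponents}, so Theorem~\ref{main} contains \cite[Theorem 1.1]{ZZZ}. The case $m=3$, $(p,q)=(3,5)$ is an example covered by neither of the two results above. On the other hand, \cite{ZZZ} also shows that every positive ground state of the reduced problem is foliated Schwarz symmetric. We neither use nor reprove that fact.
\end{Remark}

Let us describe the argument and compare it with \cite{ZZZ}. After the reduction of \cite{PS}, we maximize the $L^{q'}\to L^p$ quotient of the Green operator over axially symmetric functions. Since the symmetry is imposed from the start, there is no polarization. The energy bound follows by inserting one compactly supported function in the same quotient. This replaces the generalized Nehari manifold and the estimates on its fibers.

The main step is Lemma~\ref{profile}. Extended by zero and centered at a peak, the solutions converge to a nonzero subsolution of a system in the whole space, wherever the peak may be. The definition of the whole-space norm bounds the mass of such a subsolution from below, and the energy bound leaves room only for equality. Equality shows at once that the peak tends to the inner boundary, that no mass is lost, and that the limit is positive everywhere, so that the boundary disappears in the limit. Hence half-spaces never have to be considered. The limit is also an extremal, so its symmetry follows from the Riesz rearrangement inequality. We therefore need neither the existence theory for ground states in the whole space \cite{BSR} nor the moving plane theorem of Busca and Sirakov \cite{BS}. Apart from standard real analysis and linear elliptic theory, the Riesz inequality with its equality case is the only result we quote.

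Most of the ingredients have earlier sources. Our quotient is a form of the best constant of the reduction by inversion \cite{BSR,BST}, which serves in \cite{ZZZ} to prove existence and symmetry; its whole-space version is written as an operator norm in \cite{Guo}. The scheme of an energy bound followed by a blow-up, and the proof that the peak is unique, go back to \cite{NT,NW}. The exclusion of the boundary adapts the familiar scalar remark that an extremal in the whole space cannot vanish on an open set. The use of strict rearrangement to identify extremals is due to Lieb \cite{L77,L83}. From \cite{ZZZ} we take the subsolution property of the zero extensions, used there for local bounds, as well as the lower bound for the maxima, the exponential barrier and the distance estimate \eqref{distance}.

Section~\ref{sec:2} contains the reduction and Section~\ref{sec:3} the construction of the solutions. Their energy and their derivatives are estimated in Section~\ref{sec:4}. In Section~\ref{sec:5} we pass to the limit and prove Theorem~\ref{main}.

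\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $N=m+1\geq3$, and $z=(z',z_N)\in\R^m\times\R$. A function of $z$ is \emph{axially symmetric} if it depends only on $|z'|$ and $z_N$.
\item $p',q'$ are the conjugate exponents of $p,q$, and
$$
\delta=1-\frac1p-\frac1q=\frac1{q'}-\frac1p=\frac1{p'}-\frac1q.
$$
By \eqref{exponents}, $0<\delta<2/N$.
\item $\|\cdot\|_s$ is the norm of $L^s(\R^N)$, and $B_\rho(\xi)$ is the open ball with center $\xi$ and radius $\rho$.
\item The parameter $\eps$ is always small, and constants $C,c>0$ do not depend on it.
\end{itemize}

\section{Dimensional reduction}\label{sec:2}

We combine the change of variables of \cite{PS} with a dilation. Put
$$
R=\frac a{2\eps},\qquad\kappa=\frac{a^2}{b^2},\qquad
\Omega_\eps=\{z\in\R^N:R<|z|<R/\kappa\},\qquad w(z)=w_\eps(z)=\frac R{|z|}.
$$
Then $\kappa\leq w\leq1$ in $\Omega_\eps$, and $w=1$ on the inner boundary. The reduced system is
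\begin{equation}\label{reduced}
\begin{cases}
-\Delta u+wu=wv^{q-1}&\text{in }\Omega_\eps,\\
-\Delta v+wv=wu^{p-1}&\text{in }\Omega_\eps,\\
u,v>0\text{ in }\Omega_\eps,\qquad u=v=0&\text{on }\partial\Omega_\eps.
\end{cases}
\end{equation}
For $x=(y_1,y_2)\in\R^m\times\R^m$ define
$$
\pi(x)=\frac1{2a\eps}\bigl(2|y_1|\,y_2,\ |y_1|^2-|y_2|^2\bigr)\in\R^N.
$$
As $|\pi(x)|=|x|^2/(2a\eps)$, this map sends $A$ to $\Omega_\eps$ and $\partial A$ to $\partial\Omega_\eps$, and $w(\pi(x))=a^2/|x|^2$.

\begin{Lemma}\label{lift}
If $u,v\in C^2(\overline{\Omega_\eps})$ are axially symmetric and solve \eqref{reduced}, then $(u\circ\pi,v\circ\pi)$ is a classical $O(m)\times O(m)$-invariant solution of \eqref{system}. Moreover, if $r\in(a,b)$ and $P=r^2e_N/(2a\eps)$, then $\pi^{-1}(P)=\Gamma(r)$ and
\begin{equation}\label{distance}
|\pi(x)-P|\geq\frac{\dist(x,\Gamma(r))}{2\eps}.
\end{equation}
\end{Lemma}

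\begin{proof}
In the variables $s=|y_1|$, $t=|y_2|$ and $\zeta=z_N$, $\tau=|z'|$, the map $\pi$ is the conformal map $\zeta+i\tau=(s+it)^2/(2a\eps)$. The invariance is then clear. For $st\neq0$, the chain rule gives
$$
\partial_s^2+\partial_t^2=\frac{|x|^2}{a^2\eps^2}(\partial_\zeta^2+\partial_\tau^2),\qquad
\frac1s\partial_s+\frac1t\partial_t=\frac{|x|^2}{a^2\eps^2}\,\frac1\tau\partial_\tau.
$$
Adding $m-1$ times the second identity to the first, we get $\eps^2\Delta(u\circ\pi)=(w^{-1}\Delta u)\circ\pi$, and likewise for $v$. So the equations in \eqref{system} hold off the set $\{st=0\}$. This set has codimension $m\geq2$, so there are cut-off functions $0\leq\chi_k\leq1$ which vanish near it, tend to $1$ almost everywhere and satisfy $\int_A|\nabla\chi_k|\to0$. The lifted functions are Lipschitz. Testing with $\chi_k\psi$, $\psi\in C_c^\infty(A)$, thus shows that they form a weak solution in $A$, which is classical by Schauder theory.

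The remaining assertions follow from
$$
2a\eps\,|\pi(x)-P|=|s+it-r|\,|s+it+r|,
$$
where the first factor equals $\dist(x,\Gamma(r))$ and the second is at least $a$.
\end{proof}

\section{The Green operator and existence of symmetric solutions}\label{sec:3}

Let $G$ be the fundamental solution of $1-\Delta$ in $\R^N$. It is positive, radial and strictly decreasing, $\int G=1$, and $G\in L^r(\R^N)$ for $1\leq r<N/(N-2)$; see \cite[Theorem 6.23]{LL}. Since $0<\delta<2/N$, Young's inequality shows that
\begin{equation}\label{S}
S=\sup_{g\neq0}\frac{\|G*g\|_p}{\|g\|_{q'}}
\end{equation}
is finite. By duality, $S$ is also the norm of $f\mapsto G*f$ from $L^{p'}$ to $L^q$. For $\lambda>0$ we set $G_\lambda(z)=\lambda^{N/2}G(\sqrt\lambda z)$, so that $(\lambda-\Delta)(G_\lambda*f)=\lambda f$.

On $\Omega_\eps$ we use the measure $w\,\mathrm dz$, with norms $\|\cdot\|_{s,w}$ and pairing $\langle f,g\rangle=\int_{\Omega_\eps}wfg$. For $f\in L^s(\Omega_\eps)$, $1<s<\infty$, let $Kf\in W^{2,s}\cap W^{1,s}_0(\Omega_\eps)$ be the unique solution of
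$$
-\Delta(Kf)+wKf=wf;
$$
see \cite[Theorem 9.15 and Lemma 9.17]{GT}. By uniqueness, $K$ preserves axial symmetry. Since $\delta<2/N$, it is compact from $L^{q'}$ to $L^p$ and from $L^{p'}$ to $L^q$. Green's formula and density give $\langle f,Kg\rangle=\langle Kf,g\rangle$ for $f\in L^{p'}$ and $g\in L^{q'}$.

If $0\leq f\in C_c^\infty(\Omega_\eps)$, then $Kf\geq0$ by the maximum principle, and hence $(\kappa-\Delta)Kf\leq f$. A second application of the maximum principle yields
$$
0\leq Kf\leq\kappa^{-1}G_\kappa*f.
$$
By density, this holds for all nonnegative $f\in L^s(\Omega_\eps)$. Young's inequality then gives, uniformly in $\eps$,
\begin{equation}\label{young}
\|Kf\|_{t,w}\leq C_{s,t}\|f\|_{s,w}\qquad\text{if }1<s<t\leq\infty\text{ and }\frac1s-\frac1t<\frac2N.
\end{equation}

We now define
$$
S_\eps=\sup\bigl\{\|Kg\|_{p,w}:g\text{ axially symmetric},\ \|g\|_{q',w}\leq1\bigr\}>0
$$
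and
$$
E_\eps=S_\eps^{-1/\delta},\qquad E=S^{-1/\delta}.
$$

\begin{Lemma}\label{existence}
There are axially symmetric functions $u_\eps,v_\eps\geq0$ on $\Omega_\eps$ such that
\begin{equation}\label{integralsystem}
u_\eps=K(v_\eps^{q-1}),\qquad v_\eps=K(u_\eps^{p-1}),\qquad
\|u_\eps\|_{p,w}^p=\|v_\eps\|_{q,w}^q=E_\eps.
\end{equation}
\end{Lemma}

\begin{proof}
By compactness, $S_\eps$ is attained at some $g$ with $\|g\|_{q',w}=1$. Since $|Kg|\leq K|g|$, we may take $g\geq0$. The functions
$$
f=(Kg/S_\eps)^{p-1},\qquad h=(Kf/\|Kf\|_{q,w})^{q-1}
$$
are axially symmetric, and $\|f\|_{p',w}=\|h\|_{q',w}=1$. H\"older's inequality gives
$$
\|Kf\|_{q,w}=\langle f,Kh\rangle\leq S_\eps=\langle f,Kg\rangle=\langle Kf,g\rangle\leq\|Kf\|_{q,w}.
$$
Equality in the last step forces $g=(Kf/S_\eps)^{q-1}$. Set $u_\eps=E_\eps^{1/p}Kg/S_\eps$ and $v_\eps=E_\eps^{1/q}Kf/S_\eps$. These functions have the required norms. Since $1/S_\eps=E_\eps^\delta$, we have $u_\eps=K(E_\eps^{1/q'}g)=K(v_\eps^{q-1})$, and in the same way $v_\eps=K(u_\eps^{p-1})$.
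\end{proof}

From now on $(u_\eps,v_\eps)$ denotes this pair on $\Omega_\eps$. The solution in Theorem~\ref{main} will be its lift.

\section{The upper energy bound and uniform estimates}\label{sec:4}

We shall use the Riesz rearrangement inequality and Lieb's description of its equality case \cite{L77}, \cite[Theorems 3.7 and 3.9]{LL}. For the strictly decreasing radial kernel $G$ they read as follows. Let $f\in L^{p'}(\R^N)$ and $g\in L^{q'}(\R^N)$ be nonnegative and nonzero, with symmetric decreasing rearrangements $f^*,g^*$. Then
\begin{equation}\label{riesz}
\int_{\R^N}f\,(G*g)\leq\int_{\R^N}f^*\,(G*g^*).
\end{equation}
If equality holds, there is a single point $\xi\in\R^N$ such that $f=f^*(\cdot-\xi)$ and $g=g^*(\cdot-\xi)$ almost everywhere.

\begin{Lemma}\label{upper}
We have $\limsup_{\eps\to0}E_\eps\leq E$.
\end{Lemma}

\begin{proof}
By \eqref{riesz}, duality and density, the supremum in \eqref{S} may be taken over radial $g\in C_c^\infty(\R^N)$. For such $g$, the function $\phi=G*g$ is a radial Schwartz function with $\phi-\Delta\phi=g$. Cutting it off, we find that
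$$
S=\sup\left\{\frac{\|\phi\|_p}{\|\phi-\Delta\phi\|_{q'}}:0\neq\phi\in C_c^\infty(\R^N)\text{ radial}\right\}.
$$
Fix such a $\phi$, supported in $B_\rho(0)$, and let $\phi_\eps=\phi(\cdot-(R+\rho)e_N)$. This function is axially symmetric, its support lies in $\Omega_\eps$ for small $\eps$, and $w\to1$ uniformly on that support. Since $\phi_\eps=K(\phi_\eps-w^{-1}\Delta\phi_\eps)$,
$$
S_\eps\geq\frac{\|\phi_\eps\|_{p,w}}{\|\phi_\eps-w^{-1}\Delta\phi_\eps\|_{q',w}}
\longrightarrow\frac{\|\phi\|_p}{\|\phi-\Delta\phi\|_{q'}}.
$$
Hence $\liminf_{\eps\to0}S_\eps\geq S$.
\end{proof}

\begin{Lemma}\label{bounds}
The pair $(u_\eps,v_\eps)$ solves \eqref{reduced} and is bounded in $C^{2,1/2}(\overline{\Omega_\eps})$ uniformly in $\eps$. Moreover, $\max u_\eps\geq1$ and $\max v_\eps\geq1$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{upper}, the bound
\begin{equation}\label{bootstrap}
\|u_\eps\|_{p/\theta,w}+\|v_\eps\|_{q/\theta,w}\leq C
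\end{equation}
holds for $\theta=1$. Suppose that it holds for some $\theta\in(0,1]$, and put $\gamma=2/N-\delta>0$ and $\sigma=\max\{\theta-\gamma,0\}$. Then $v_\eps^{q-1}$ is bounded in $L^{q'/\theta}$, and
$$
0<\frac\theta{q'}-\frac\sigma p=\theta\delta+\frac{\theta-\sigma}p<\delta+\gamma=\frac2N.
$$
By \eqref{young} and \eqref{integralsystem}, $u_\eps$ is bounded in $L^{p/\sigma}$. Exchanging the two components, we obtain \eqref{bootstrap} with $\sigma$ in place of $\theta$. Finitely many steps lead to $\sigma=0$, that is, to a uniform $L^\infty$ bound.

Thus $\Delta u_\eps$ and $\Delta v_\eps$ are uniformly bounded. We apply the interior and boundary $W^{2,s}$ estimates with $s>N$, and then the Schauder estimates \cite[Chapters 9 and 6]{GT}, on balls of a fixed radius. This gives first a $C^1$ bound and then the $C^{2,1/2}$ bound. The constants are uniform because $\partial\Omega_\eps$ consists of two spheres whose radii and mutual distance tend to infinity. The strong maximum principle gives $u_\eps,v_\eps>0$.

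Finally, the first equation at a maximum point of $u_\eps$ shows that $\max u_\eps\leq(\max v_\eps)^{q-1}$. Similarly $\max v_\eps\leq(\max u_\eps)^{p-1}$. As $(p-1)(q-1)>1$, neither maximum can be less than $1$.
\end{proof}

\section{Concentration of solutions}\label{sec:5}

Extend $u_\eps$ and $v_\eps$ by zero to $\R^N$, and let $P_\eps$ be a maximum point of $u_\eps$. Given a sequence $\eps_j\to0$, we write $P_j=P_{\eps_j}$ and
$$
U_j=u_{\eps_j}(P_j+\cdot),\qquad V_j=v_{\eps_j}(P_j+\cdot),\qquad w_j=w_{\eps_j}(P_j+\cdot).
$$

\subsection{The limiting profile}

\begin{Lemma}\label{profile}
Every sequence $\eps_j\to0$ has a subsequence along which the following hold.
\begin{itemize}
\item[(i)] $w_j(0)\to1$ and $\dist(P_j,\partial\Omega_{\eps_j})\to\infty$.
\item[(ii)] $(U_j,V_j)$ converges in $C^2_{\rm loc}(\R^N)$ to a positive pair $(U,V)$ with
\begin{equation}\label{limit}
U=G*V^{q-1},\qquad V=G*U^{p-1},\qquad\|U\|_p^p=\|V\|_q^q=E.
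\end{equation}
\item[(iii)] $U_j(\xi_j)+V_j(\xi_j)\to0$ whenever $|\xi_j|\to\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
\noindent\textit{Step 1: a subsolution in the whole space.}
By Lemma~\ref{bounds}, $U_j$ and $V_j$ are uniformly bounded and uniformly Lipschitz on $\R^N$. Along a subsequence they converge locally uniformly to bounded functions $U,V\geq0$ with $U(0)\geq1$, and $w_j(0)\to\lambda\in[\kappa,1]$. Since $|P_j|\to\infty$, also $w_j\to\lambda$ locally uniformly. Fatou's lemma, \eqref{integralsystem} and Lemma~\ref{upper} give
\begin{equation}\label{fatou}
\lambda\|U\|_p^p\leq E,\qquad\lambda\|V\|_q^q\leq E.
\end{equation}
The outward normal derivative of $u_\eps$ on $\partial\Omega_\eps$ is nonpositive. Hence, for $0\leq\psi\in C_c^\infty(\R^N)$, Green's formula gives $-\int U_j\Delta\psi\leq\int w_j(V_j^{q-1}-U_j)\psi$. In the limit,
$$
\int_{\R^N}U(\lambda-\Delta)\psi\leq\lambda\int_{\R^N}V^{q-1}\psi.
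$$
As $U$ and $V$ are bounded, this extends to nonnegative Schwartz functions $\psi$. Choosing $\psi=G_\lambda*\eta$ with an arbitrary $0\leq\eta\in C_c^\infty(\R^N)$, and treating the second equation in the same way, we get
\begin{equation}\label{sub}
U\leq G_\lambda*V^{q-1},\qquad V\leq G_\lambda*U^{p-1}.
\end{equation}

\noindent\textit{Step 2: comparison of norms.}
Let $M=\lambda^{-N/2}E$. By scaling, convolution with $G_\lambda$ has norm $\lambda^{N\delta/2}S=M^{-\delta}$, both from $L^{q'}$ to $L^p$ and from $L^{p'}$ to $L^q$. Put
$$
\alpha=M^{-1/p}\|U\|_p>0,\qquad\beta=M^{-1/q}\|V\|_q.
$$
Taking norms in \eqref{sub}, we obtain
\begin{equation}\label{chain}
\alpha\leq M^{-1/p}\|G_\lambda*V^{q-1}\|_p\leq\beta^{q-1},\qquad
\beta\leq M^{-1/q}\|G_\lambda*U^{p-1}\|_q\leq\alpha^{p-1}.
\end{equation}
Since $(p-1)(q-1)>1$, it follows that $\alpha,\beta\geq1$. On the other hand, \eqref{fatou} says that
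$$
\alpha^p\leq\lambda^{N/2-1},\qquad\beta^q\leq\lambda^{N/2-1}.
$$
Because $\lambda\leq1$ and $N\geq3$, we conclude that $\lambda=\alpha=\beta=1$. Thus equality holds throughout \eqref{chain}, and therefore in \eqref{sub}, where all the functions are continuous. This proves \eqref{limit}.

\noindent\textit{Step 3: consequences of equality.}
By \eqref{limit}, $U$ and $V$ are positive everywhere. So on any fixed ball $U_j>0$ for large $j$. As $u_\eps$ vanishes outside $\Omega_\eps$, this means that $\dist(P_j,\partial\Omega_{\eps_j})\to\infty$. Lemma~\ref{bounds} now improves the convergence to $C^2_{\rm loc}$, and (i) and (ii) are proved.

For every $\rho>0$,
$$
\limsup_{j\to\infty}\,\kappa\int_{|z|>\rho}U_j^p
\leq\limsup_{j\to\infty}\Bigl(E_{\eps_j}-\int_{|z|\leq\rho}w_jU_j^p\Bigr)
\leq E-\int_{|z|\leq\rho}U^p,
$$
and the right-hand side tends to zero as $\rho\to\infty$. If $|\xi_j|\to\infty$, it follows that $\int_{B_1(\xi_j)}U_j^p\to0$, and the Lipschitz bound gives $U_j(\xi_j)\to0$. The same argument applies to $V_j$.
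\end{proof}

\begin{Lemma}\label{shape}
Each of the functions $U,V$ in Lemma~\ref{profile} has the origin as its only maximum point, and its Hessian there is negative definite.
\end{Lemma}

\begin{proof}
Let $f=U^{p-1}$ and $g=V^{q-1}$. Since $1/p'+1/q'=1+\delta$, \eqref{S} and \eqref{limit} give
$$
\int f^*(G*g^*)\leq S\|f\|_{p'}\|g\|_{q'}=E^{-\delta}E^{1+\delta}=\int U^p=\int f\,(G*g).
$$
So equality holds in \eqref{riesz}, and $U,V$ are radial and nonincreasing about a common point $\xi$. Since $\int G=1$ and $V$ is not constant,
$$
\Delta U(\xi)=U(\xi)-V(\xi)^{q-1}
=\int_{\R^N}G(\xi-z)\bigl(V(z)^{q-1}-V(\xi)^{q-1}\bigr)\,\mathrm dz<0.
$$
By radial symmetry, $D^2U(\xi)=N^{-1}\Delta U(\xi)\,\mathrm{Id}$ is negative definite. Together with the monotonicity, this shows that $\xi$ is the only maximum point of $U$. The same holds for $V$. Finally, $\xi=0$ because every $U_j$, and hence $U$, is maximal at the origin.
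\end{proof}

\subsection{The two peaks and the proof of the main theorem}

\begin{Lemma}\label{peaks}
For small $\eps$, the point $P_\eps$ is the only maximum point of $u_\eps$, and $v_\eps$ has exactly one maximum point $Q_\eps$. As $\eps\to0$,
\begin{equation}\label{location}
w_\eps(P_\eps)\to1,\qquad\dist(P_\eps,\partial\Omega_\eps)\to\infty,\qquad|P_\eps-Q_\eps|\to0.
\end{equation}
Moreover,
\begin{equation}\label{decay}
u_\eps(z)\leq Ce^{-c|z-P_\eps|},\qquad v_\eps(z)\leq Ce^{-c|z-Q_\eps|}\qquad(z\in\Omega_\eps).
\end{equation}
\end{Lemma}

\begin{proof}
Take any sequence $\eps_j\to0$ and pass to a subsequence as in Lemma~\ref{profile}. The maxima of $U_j$ and $V_j$ are at least $1$, so by (iii) their maximum points stay bounded. Any limit of such points maximizes $U$ or $V$, and is therefore the origin. By (ii) and Lemma~\ref{shape}, $U_j$ and $V_j$ are strictly concave on a fixed ball about the origin when $j$ is large. Hence each has just one maximum point, and both points tend to zero. Since the sequence was arbitrary, this and (i) prove the uniqueness and \eqref{location}.

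Next, there is $\rho>0$ such that, for all small $\eps$, we have $u_\eps^{p-2}\leq1/2$ and $v_\eps^{q-2}\leq1/2$ outside $B_\rho(P_\eps)$. Otherwise we would find $\eps_j\to0$ and $|\xi_j|\to\infty$ contradicting (iii). Let $W=u_\eps+v_\eps$ and $c=\sqrt{\kappa/2}$. Adding the equations in \eqref{reduced} gives
$$
-\Delta W+c^2W\leq0\qquad\text{in }\Omega_\eps\setminus\overline{B_\rho(P_\eps)}.
$$
The function $(\max W)\,e^{-c(|z-P_\eps|-\rho)}$ satisfies the opposite inequality in this set and is at least $W$ on its boundary. The maximum principle and Lemma~\ref{bounds} yield $W\leq Ce^{-c|z-P_\eps|}$ in $\Omega_\eps$. Since $|P_\eps-Q_\eps|\to0$, \eqref{decay} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Being the unique maximum points of axially symmetric functions, $P_\eps$ and $Q_\eps$ lie on the $z_N$-axis. They lie on the same half-axis, since $|P_\eps|\to\infty$ and $|P_\eps-Q_\eps|\to0$. System \eqref{reduced} is invariant under $z_N\mapsto-z_N$, so we may assume that
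$$
P_\eps=\frac{(r^u_\eps)^2}{2a\eps}\,e_N,\qquad Q_\eps=\frac{(r^v_\eps)^2}{2a\eps}\,e_N,\qquad r^u_\eps,r^v_\eps\in(a,b).
$$
Then \eqref{location} gives
$$
\frac{a^2}{(r^u_\eps)^2}\to1,\qquad
\frac{(r^u_\eps)^2-a^2}{2a\eps}\to\infty,\qquad
\frac{|(r^u_\eps)^2-(r^v_\eps)^2|}{2a\eps}\to0,
$$
and these limits imply \eqref{radii}. By Lemmas~\ref{lift} and \ref{bounds}, $(u_\eps\circ\pi,v_\eps\circ\pi)$ is a classical invariant solution of \eqref{system}. The maxima of its components are at least $1$, and they are attained exactly on $\pi^{-1}(P_\eps)=\Gamma(r^u_\eps)$ and $\pi^{-1}(Q_\eps)=\Gamma(r^v_\eps)$. Estimate \eqref{liftdecay} follows from \eqref{decay} and \eqref{distance}.
\end{proof}

\end{document}
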